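\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbf{k}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Canonical blowups need not lead to a Gorenstein variety]{Blowing up the canonical sheaf \\ need not lead to a Gorenstein variety}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Key words}: Gorensteinization, Canonical sheaf, Blowup, Toric varieties.}

\begin{abstract}
We show that repeatedly blowing up the boundary of a normal toric variety need not produce a Gorenstein variety, which answers a question of Da Silva. For general varieties, we prove that iterated blowups of the canonical sheaf can run forever exactly in dimensions two and higher, and iterated normalized blowups exactly in dimensions three and higher. All results hold in every characteristic.
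\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be an irreducible variety over an algebraically closed field $\K$, and let $\omega_X$ be its canonical (dualizing) sheaf. This sheaf is torsion-free of rank one, so it is locally isomorphic to an ideal. The blowups of these ideals glue to a projective birational morphism
\[
\operatorname{Proj}_X\bigoplus_{n\geq 0}\bigl(\omega_X^{\otimes n}/\text{torsion}\bigr)\longrightarrow X ,
\]
which we call the \emph{canonical blowup} of $X$. Composing it with the normalization gives the \emph{normalized canonical blowup}. The canonical blowup is an isomorphism exactly when $\omega_X$ is invertible. For a Cohen--Macaulay variety this means that $X$ is Gorenstein. We say that the iteration of either blowup \emph{terminates} if it reaches a variety with invertible canonical sheaf.

If $X$ is toric, its \emph{boundary} is the reduced complement of the open torus. When $X$ is also normal, the ideal of the boundary is isomorphic to $\omega_X$, so the canonical blowup is the blowup of the boundary.

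Blowing up the boundary was studied as a method of \emph{Gorensteinization} by S. Da Silva \cite{DaS18}. He showed that one such blowup makes a Schubert variety Gorenstein, by degenerating to Stanley--Reisner schemes. In the introduction of that paper he left open whether the iteration terminates for every toric variety. He also recorded an observation of J. A. Moody relating this question to the termination of Nash blowups. Since then, F. Castillo, D. Duarte, M. Leyton-\'Alvarez, and A. Liendo have found toric varieties that are not resolved by Nash blowups \cite{CDLL24,CDLL25}. Their results do not decide Da Silva's question, because boundary blowups stop at any normal Gorenstein toric variety, however singular.

Outside the toric setting, the iteration terminates for curves, since it produces an increasing chain of algebras inside the normalization. For rational surface singularities, it is a standard consequence of J. Lipman's work \cite{Lip69} that one normalized canonical blowup suffices. Related blowups of conductors and of reflexive modules on surfaces are studied in \cite{BS16,RV20}.

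We answer Da Silva's question in the negative, and we determine the dimensions in which each of the two procedures terminates for all varieties.

\begin{theorem*}
Let $\K$ be an algebraically closed field of any characteristic.
\begin{enumerate}
\item[$(i)$] For every $d\geq 5$ there is a normal, non-Gorenstein, affine toric variety of dimension $d$ that is isomorphic to a torus-invariant open subset of its own second boundary blowup. This holds whether or not one normalizes after each blowup.
\item[$(ii)$] For every $d\geq 3$ there is a normal, Cohen--Macaulay, non-Gorenstein, affine variety of dimension $d$ that is isomorphic to an open subset of its own canonical blowup and of its own normalized canonical blowup.
\item[$(iii)$] For every $d\geq 2$ there is a non-normal, Cohen--Macaulay, non-Gorenstein, affine toric variety of dimension $d$ that is isomorphic to an open subset of its own canonical blowup.
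\item[$(iv)$] A normal surface whose singular points have geometric genus at most $g$ becomes Gorenstein after at most $\max\{1,g\}$ normalized canonical blowups.
\end{enumerate}
In particular, canonical blowups terminate for all varieties of dimension $d$ if and only if $d\leq 1$, and normalized canonical blowups do so if and only if $d\leq 2$.
\end{theorem*}

The examples are explicit. The five-dimensional variety in $(i)$ is a one-parameter degeneration of the anticanonical cone over $\mathbb P^2\times\mathbb P^1$. The threefold in $(ii)$ is the spectrum of
\[
\bigoplus_{b,j\geq 0}H^0(E,L^{b}\otimes\eta^{j}),
\]
where $E$ is an elliptic curve, $L$ has degree three, and $\eta$ has order two. The surface in $(iii)$ is defined by a semigroup with six generators. As in \cite{CDLL24}, non-termination is certified by finding a variety among the charts of its own iterated blowup, and products with affine space raise the dimension. All verifications are done by hand. Part $(iv)$ rests on Lipman's vanishing and global generation theorems \cite{Lip69,Lip78}.

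The theorem leaves two more restricted questions open:
\begin{itemize}
\item[(A)] Do boundary blowups terminate for normal toric varieties of dimensions 3 and 4?
\item[(B)] Do canonical blowups without normalization terminate if one starts from a normal surface?
\end{itemize}

\section{The canonical blowup of an affine variety}\label{sec:charts}

Let $X=\Spec R$ and let $I\subseteq R$ be an ideal isomorphic to the canonical module $\omega_R$. For every nonzero $f\in I$, the variety $\Spec R[I/f]$ is an open subset of the canonical blowup of $X$. If it is normal, then it is also an open subset of the normalized canonical blowup.

We spell this out in the toric case. Let $M$ be a lattice and let $S\subset M$ be a finitely generated semigroup that contains $0$, generates $M$ as a group, and spans a strongly convex cone. We write $\chi^m$ for the monomial with exponent $m$, and $X(S)=\Spec\K[S]$. For $D\subseteq M$, we denote by $\langle D\rangle$ the semigroup generated by $D$ and $0$. We use the convention $0\in\N$.

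Suppose that the canonical module of $\K[S]$ is isomorphic to a monomial ideal, with set of exponents $K\subseteq S$. For $v\in K$ we have $S\subseteq K-v$. Hence the chart of the canonical blowup given by $\chi^v$ is
\begin{equation}\label{eq:chart}
X\bigl(\langle K-v\rangle\bigr).
\end{equation}
By the graded Nakayama lemma, the canonical sheaf of $X(S)$ is invertible if and only if $K=u+S$ for some $u\in K$.

Now let $S=C\cap M$, where $C$ is a strongly convex rational polyhedral cone of full dimension. Then $X(S)$ is normal and Cohen--Macaulay, and one may take
\[
K=\operatorname{int}(C)\cap M ,
\]
by theorems of Hochster, Danilov, and Stanley \cite[Theorem 6.3.5]{BH98}. These are also the exponents of the ideal of the boundary. So in this case \eqref{eq:chart} is a chart of the boundary blowup.

\section{Proof of the Theorem}\label{sec:proof}

Canonical blowups and their normalized versions commute with restriction to open subsets. Suppose that $\omega_X$ is not invertible and that $X$ is isomorphic to an open subset of its own $r$-th blowup, with $r\geq1$. Then $X$ reappears after every $r$ further steps, and the iteration does not terminate. Thus the last assertion of the theorem follows from $(ii)$--$(iv)$ and the case of curves.

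\begin{lemma}\label{lem:product}
The canonical blowup, the boundary blowup, and their normalized versions commute with taking the product with $\A^r$.
\end{lemma}

\begin{proof}
The canonical sheaf of $X\times\A^r$ is isomorphic to the pullback of $\omega_X$. If $X$ is toric, the boundary ideal of $X\times\A^r$ is the pullback of that of $X$ times a principal ideal. Blowups and normalization commute with smooth base change.
\end{proof}

It therefore suffices to prove $(i)$, $(ii)$, and $(iii)$ for $d=5$, $d=3$, and $d=2$, respectively.

\subsection*{A normal toric variety of dimension five}

We use coordinates $(x,y,n)=(x_0,x_1,x_2,y,n)$ on $\R^5$, and we read the indices of the $x_i$ modulo $3$. Put
\[
\ell=\tfrac13(x_0+x_1+x_2),\qquad w_i=x_{i+1}+2x_{i+2},\qquad w_i'=2x_{i+1}+x_{i+2},
\]
and consider the lattice
\[
M=\{(x,y,n)\in\Z^5\mid \ell\in\Z \text{ and } n+y\equiv w_0 \bmod 3\}.
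\]
On $M$ we have $w_i\equiv -w_i'\equiv n+y \bmod 3$ for every $i$. Hence $M$ is invariant under cyclic permutations of $x_0,x_1,x_2$, and the linear forms
\[
\alpha_i=2n-y+w_i,\qquad \beta_i=2n+2y+w_i,\qquad \gamma_i=n+3\ell-2y+w_i'
\]
take values in $3\Z$ on $M$. Let
\[
B=\{(x,y)\in\R^4\mid x_0,x_1,x_2\geq0 \text{ and } 0\leq y\leq 2\ell\}.
\]
We define three strongly convex cones in $B\times\R$ by the following inequalities, for $i=0,1,2$:
\begin{align*}
C_0&:\quad n\geq 0,\quad \alpha_i\geq0;\\
C_1&:\quad n+\ell\geq 0,\quad \beta_i\geq0,\quad \gamma_i\geq 0;\\
C_2&:\quad n+3\ell\geq 0,\quad \alpha_i+6\ell\geq0 .
\end{align*}
Let $S_j=C_j\cap M$ and $K_j=\operatorname{int}(C_j)\cap M$. The automorphism
\[
U(x,y,n)=(x,y,n-3\ell)
\]
of $M$ maps $S_0$ onto $S_2$. Finally, consider the elements of $M$
\[
t=(0,0,0,0,3),\qquad v=(1,1,1,1,2).
\]
At $v$ we have $x_i=y=2\ell-y=1$, and the other forms take the values
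\begin{equation}\label{eq:values}
\begin{array}{c|c|c|c|c|c|c}
n&\alpha_i&n+\ell&\beta_i&\gamma_i&n+3\ell&\alpha_i+6\ell\\ \hline
2&6&3&9&6&5&12
\end{array}
\end{equation}
So the cones have dimension five, $v$ is interior to each of them, and their interiors are given by the strict inequalities. We will prove that
\begin{equation}\label{eq:loop}
\langle K_0-v\rangle=S_1\qquad\text{and}\qquad \langle K_1-v\rangle=S_2 .
\end{equation}

The main work is to find generators of these semigroups. For $a=(x,y)\in B$, let
\[
\varphi(a)=\tfrac12\max\{0,\ y-w_0,\ y-w_1,\ y-w_2\}.
\]
This function is convex and positively homogeneous. Let $\mathcal P$ be the set of vectors obtained from
\begin{equation}\label{eq:P}
(1,1,1,0),\qquad (3,0,0,0),\qquad (1,2,0,2),\qquad (3,0,0,2)
\end{equation}
by cyclic permutations of the first three coordinates. The values of $\varphi$ on these four vectors are $0,0,0,1$. The cone $B$ and the function $\varphi$ are invariant under these permutations.

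\begin{lemma}\label{lem:decomp}
Let $a=(x,y)\in B\cap\Z^4$, and suppose that $\ell=\ell(a)$ is a positive integer. Then there are $e_1,\dots,e_{\ell-1}\in\mathcal P$ such that
\[
a-(e_1+\dots+e_{\ell-1})\in B\qquad\text{and}\qquad \varphi(e_1)+\dots+\varphi(e_{\ell-1})\leq\varphi(a).
\]
\end{lemma}

\begin{proof}
Suppose first that $y\leq2$, which includes the case $\ell=1$. As long as $\ell\geq2$, either all $x_i$ are positive or some $x_i$ is at least $3$. So we can subtract vectors of the first two types in \eqref{eq:P} until $\ell=1$, without leaving $B$. These vectors have $\varphi=0$.

Now let $y\geq3$, so that $\ell\geq2$. By induction on $\ell$, it is enough to find $e\in\mathcal P$ such that $a-e\in B$, $\varphi(e)\leq\varphi(a)$, and, if $\ell\geq3$, also $\varphi(e)+\varphi(a-e)\leq\varphi(a)$.

Assume that $\varphi(a)>0$. By symmetry we may suppose that $y>w_0$. Then
\[
a=\frac{2\ell-y}{2}\,(3,0,0,0)+\frac{y-w_0}{2}\,(3,0,0,2)+\frac{x_1}{2}\,(1,2,0,2)+x_2\,(2,0,1,2).
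\]
The function $\varphi$ is bounded below by the linear form $(y-w_0)/2$, and it agrees with this form at the four elements of $\mathcal P$ above. By convexity, the two agree on the cone that these elements span. The four coefficients lie in $\frac12\N$, the last one is an integer, and their sum is $\ell\geq2$. So one of them is at least $1$, and the corresponding vector $e$ has the required properties.

Assume that $\varphi(a)=0$. By symmetry we may suppose that $w_2$ is the largest of the $w_i$. Since $w_0+w_1+w_2=9\ell$ and $w_2-w_1=3(x_1-\ell)$, we get $w_2\geq3\ell$ and $x_1\geq2$. If $x_0\geq1$, take $e=(1,2,0,2)$, at which $(w_0,w_1,w_2)=(2,2,5)$. If $x_0=0$, then $x_2=w_1\geq y\geq3$ and $w_0=3\ell+x_2$. In this case take $e=(0,1,2,2)$, at which $(w_0,w_1,w_2)=(5,2,2)$.

In both cases $a-e\in B$ and $\varphi(e)=0$. Subtracting $e$ leaves two of the numbers $y-w_i$ unchanged and increases the remaining one by $3$. That one was at most $2\ell-3\ell=-\ell$. Hence $\varphi(a-e)=0$ if $\ell\geq3$.
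\end{proof}

Let $D$ be the set of $(x,y,n)\in M$ with $(x,y)\in B$ and $\ell=1$, and put
\[
D_0=D\cap\{n\geq0\},\qquad D_1=D\cap\{n\geq-1\},\qquad D_2=D\cap\{n\geq-3\}.
\]

\begin{lemma}\label{lem:gen}
For $j=0,1,2$ we have $S_j\subseteq\langle D_j\cup\{t\}\rangle$.
\end{lemma}

\begin{proof}
The case $j=2$ follows from the case $j=0$ by applying $U$. Let $m=(x,y,n)\in S_j$ with $j\in\{0,1\}$. If $\ell=0$, then $m\in\N t$. So we assume $\ell\geq1$. In each of the three cases below we attach to $m$ a point $a\in B\cap\Z^4$ with the same value of $\ell$, and to each $e=(\xi_0,\xi_1,\xi_2,\zeta)\in\mathcal P$ a lift $\tilde e\in D_j$. With $e_1,\dots,e_{\ell-1}$ given by Lemma~\ref{lem:decomp}, we then check that the element
\[
m'=m-(\tilde e_1+\dots+\tilde e_{\ell-1})
\]
of $M$ lies in $D_j$. In every case $m'$ has $\ell=1$ and nonnegative $x$-coordinates, so only its coordinates $y'$ and $n'$ need attention. Let $\zeta'\in[0,2]$ be the last coordinate of $a-\sum e_k$.

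\emph{Case $j=0$.} Take $a=(x,y)$, so that $n\geq\varphi(a)$. Put $\tilde e=(e,\varphi(e))$. The vectors \eqref{eq:P} lift to
\[
(1,1,1,0,0),\quad(3,0,0,0,0),\quad(1,2,0,2,0),\quad(3,0,0,2,1),
\]
which lie in $D_0$. We have $y'=\zeta'$ and $n'=n-\sum\varphi(e_k)\geq0$.

\emph{Case $j=1$ and $y\leq\ell$.} Take $a=(x,2\ell-2y)$. The inequalities $n+\ell\geq0$ and $\beta_i\geq0$ say that $n+\ell\geq\varphi(a)$. Put $\tilde e=(\xi_0,\xi_1,\xi_2,1-\zeta/2,\varphi(e)-1)$. The vectors \eqref{eq:P} lift to
\[
(1,1,1,1,-1),\quad(3,0,0,1,-1),\quad(1,2,0,0,-1),\quad(3,0,0,0,0),
\]
which lie in $D_1$. We have $y'=1-\zeta'/2$ and $n'=n+\ell-1-\sum\varphi(e_k)\geq-1$.

\emph{Case $j=1$ and $y\geq\ell$.} Take $a=(x_0,x_2,x_1,2y-2\ell)$. Exchanging $x_1$ and $x_2$ turns the three forms $w_i$ into the three forms $w'_i$. So the inequalities $n+\ell\geq0$ and $\gamma_i\geq0$ say that $n+\ell\geq2\varphi(a)$. Put $\tilde e=(\xi_0,\xi_2,\xi_1,1+\zeta/2,2\varphi(e)-1)$. The vectors \eqref{eq:P} lift to
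\[
(1,1,1,1,-1),\quad(3,0,0,1,-1),\quad(1,0,2,2,-1),\quad(3,0,0,2,1),
\]
which lie in $D_1$. We have $y'=1+\zeta'/2$ and $n'=n+\ell-1-2\sum\varphi(e_k)\geq-1$.
\end{proof}

\begin{lemma}\label{lem:sandwich}
For $j=0,1$ we have $D_{j+1}\cup\{t\}\subseteq K_j-v\subseteq S_{j+1}$.
\end{lemma}

\begin{proof}
Since $t\in S_j$, we have $v+t\in K_j$. A point of $v+D$ has $\ell=2$, $x_i\geq1$, and $1\leq y\leq3$. Thus it lies over the interior of $B$, and $w_i,w_i'\geq3$. On $v+D_1$ we also have $n\geq1$, so $\alpha_i\geq2$. On $v+D_2$ we also have $n\geq-1$, so $n+\ell\geq1$, $\beta_i\geq3$, and $\gamma_i\geq2$. This proves the first inclusion.

For the second, let $m=(x,y,n)\in K_j$. Then $x_i\geq1$ and $1\leq y\leq2\ell-1$. Hence $m-v$ lies over $B$, and $w_i\geq3$. If $\ell=1$, then $(x,y)=(1,1,1,1)$, $n\equiv2\bmod 3$, and $n\geq0$. So $m\in v+\N t$ and we are done.

Suppose that $\ell\geq2$. If $j=0$, then $n\geq1$ and $\alpha_i\geq3$. Therefore
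\[
n+\ell\geq3,\qquad \beta_i\geq7,\qquad 2\gamma_i=\alpha_i+3(2\ell-y)+3x_{i+1}\geq9 .
\]
Since $\beta_i$ and $\gamma_i$ are divisible by $3$, we get $\beta_i\geq9$ and $\gamma_i\geq6$. By \eqref{eq:values}, $m-v\in C_1$.

If $j=1$, then $n+\ell\geq1$. Therefore
\[
n+3\ell\geq5,\qquad \alpha_i+6\ell=2(n+\ell)+2\ell+(2\ell-y)+w_i\geq10 .
\]
Divisibility by $3$ gives $\alpha_i+6\ell\geq12$. By \eqref{eq:values}, $m-v\in C_2$.
\end{proof}

Lemmas~\ref{lem:gen} and~\ref{lem:sandwich} prove \eqref{eq:loop}. By Section~\ref{sec:charts}, $X(S_1)$ is a chart of the boundary blowup of $X(S_0)$, and $X(S_2)\cong X(S_0)$ is a chart of the boundary blowup of $X(S_1)$. Both charts are normal, so normalization does not change them.

It remains to see that $X(S_0)$ is not Gorenstein. We saw that the points of $K_0$ with $\ell\leq1$ form the set $v+\N t$. So $K_0=u+S_0$ would force $u=v$, and then $S_1=S_0$ by \eqref{eq:loop}. But $(3,0,0,1,-1)$ lies in $S_1$ and not in $S_0$. This proves $(i)$.

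\subsection*{A normal threefold}

Let $E$ be an elliptic curve over $\K$, chosen to be ordinary if $\operatorname{char}(\K)=2$. Then $E$ has a line bundle $\eta$ of order exactly two. Let $L$ be a line bundle of degree three, and put
\[
R_{b,j}=H^0(E,L^b\otimes\eta^j)\quad(b,j\in\Z),\qquad R=\bigoplus_{b,j\geq0}R_{b,j},\qquad I=\bigoplus_{b\geq0,\ j\geq1}R_{b,j}.
\]
We have $R_{b,j}=0$ if $b<0$, and also if $b=0$ and $j$ is odd. Fix a nonzero $t\in R_{0,2}$, so that $tR_{b,j}=R_{b,j+2}$.

On a smooth projective curve of genus $g$, the multiplication $H^0(L_1)\otimes H^0(L_2)\to H^0(L_1\otimes L_2)$ is surjective whenever $\deg L_1\geq2g+1$ and $\deg L_2\geq2g$ \cite[Theorem 6]{Mum70}. Hence
\begin{equation}\label{eq:mult}
R_{b,j}\cdot R_{b',j'}=R_{b+b',\,j+j'}\qquad\text{for } b,b'\geq1 \text{ and } j,j'\in\Z.
\end{equation}
In particular, $R$ is generated by $t$, $R_{1,0}$, and $R_{1,1}$. Let $X=\Spec R$.

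\begin{lemma}\label{lem:threefold}
The variety $X$ is a normal Cohen--Macaulay threefold with $\omega_R\cong I$. It is not Gorenstein.
\end{lemma}

\begin{proof}
Consider the smooth threefold
\[
V=\Spec_E\bigoplus_{b\in\Z,\ j\geq0}L^b\otimes\eta^j ,
\]
a bundle over $E$ with fiber $\mathbb G_m\times\A^1$. Its ring of global functions is $R$, so $R$ is a normal domain. For a nonzero $f\in R_{1,0}$, the open set $V_f$ is the preimage of an affine open subset of $E$. So it is affine, with coordinate ring $R_f$. These sets cover $V$ because $L$ is globally generated. Thus $V$ is the open subset of $X$ on which some element of $R_{1,0}$ is nonzero. By \eqref{eq:mult}, the ideal generated by $R_{1,0}$ contains $R_{b,j}$ for all $b\geq2$ and $j\geq 0$. Hence $X\setminus V$ is the line $\Spec\K[t]$, which has codimension two.

It follows that $\omega_R=H^0(V,\omega_V)$. Let $\varepsilon$ be a nonzero regular $1$-form on $E$, and let $u$ and $s$ be local generators of $L$ and $\eta$, viewed as fiber coordinates. The form $\varepsilon\wedge\frac{du}{u}\wedge\frac{ds}{s}$ does not depend on the choice of $u$ and $s$. Its divisor on $V$ is $-\{s=0\}$. So $H^0(V,\omega_V)$ is isomorphic to the ideal of functions that vanish on $\{s=0\}$, which is $I$. This ideal has minimal generators in both degrees $(0,2)$ and $(1,1)$, so $X$ is not Gorenstein.

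Finally, choose $f_1,f_2\in R_{1,0}$ without common zeros on $E$. They define a finite map $p\colon E\to\mathbb P^1$ with $p^*\OO(1)=L$. Since $p_*(\eta^j)$ is a direct sum of line bundles, $\bigoplus_bR_{b,j}$ is a finite free $\K[f_1,f_2]$-module. Hence $R$ is finite and free over $\K[f_1,f_2,t]$, and so it is Cohen--Macaulay.
\end{proof}

We claim that
\[
R[I/t]=\bigoplus_{b\geq0,\ j\geq-b}R_{b,j}.
\]
Indeed, $I/t$ is the sum of the $R_{b,j}$ with $b\geq0$ and $j\geq-1$. Since $R_{0,-1}=0$, it is contained in the ring on the right. Conversely, if $b\geq1$ and $j\geq-b$, then $j$ is a sum of $b$ integers $j_k\geq-1$. By \eqref{eq:mult}, $R_{b,j}$ is the product of the spaces $R_{1,j_k}\subset I/t$. The summands with $b=0$ already lie in $R$. This proves the claim.

Reindexing by $j+b$, and writing $L'=L\otimes\eta^{-1}$, we obtain
\[
R[I/t]\cong\bigoplus_{b,j\geq0}H^0\bigl(E,(L')^b\otimes\eta^j\bigr).
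\]
Since $L$ and $L'$ have the same nonzero degree, there is a translation $\tau$ of $E$ with $\tau^*L\cong L'$. Since $\eta$ has degree zero, $\tau^*\eta\cong\eta$. Therefore $R[I/t]\cong R$. This chart is normal, and $(ii)$ follows.

\begin{remark}
The ideal $I$ is prime and equals the radical of $(t)$. The isomorphism $R\cong R[I/t]$ preserves $t$ up to a scalar. So this threefold also gives an infinite sequence for the procedure that blows up a reduced Weil divisor, takes its reduced preimage, and repeats.
\end{remark}

\subsection*{A non-normal toric surface}

Let $S\subset\Z^2$ be the semigroup generated by the columns of the matrix
\[
\left[\begin{array}{rrrrrr}
0&1&1&1&1&2\\
8&0&1&4&5&7
\end{array}\right].
\]
It generates $\Z^2$ as a group, and it is not saturated since $(0,1)\notin S$. We write elements of $\Z^2$ as $(b,n)$ and put $v=(0,8)$. Let $\Gamma\subset\Z^2$ be the set of pairs satisfying one of the conditions
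\[
b=0,\ n\equiv0\bmod8;\qquad b=1,\ n\equiv0,1\bmod4;\qquad b=2,\ n\not\equiv3\bmod8;\qquad b\geq3 .
\]
For $b=2$, the generators give the values $n=0,1,2,4,5,6,7$ and no value congruent to $3$ modulo $8$. For $b=3$, they give $n=0,\dots,7$. It follows that
\[
S+\Z v=\Gamma,\qquad S+\Z(1,0)=\{n\geq0\},\qquad S=\Gamma\cap\{n\geq0\}.
\]

We compute the local cohomology of $\K[S]$ at the torus-fixed point from the \v Cech complex of the parameters $\chi^v$ and $\chi^{(1,0)}$. The equalities above give $H^1=0$, so $\K[S]$ is Cohen--Macaulay. They also show that $H^2$ is the quotient of $\K[\Z^2]$ by the span of the monomials with exponents in $\Gamma\cup\{n\geq0\}$. The canonical module is the graded dual of $H^2$ \cite{GW78}. So it is the submodule of $\K[\Z^2]$ with exponents
\[
\{m=(b,n)\mid -m\notin\Gamma\text{ and } n\geq1\}.
\]
Now $-m\notin\Gamma$ if and only if $m+(2,3)\in\Gamma$. Indeed, both conditions always hold for $b\geq1$ and never hold for $b\leq-3$. For $b=0,-1,-2$, both say that $n\not\equiv0\bmod8$, that $n\equiv1,2\bmod4$, and that $n\equiv5\bmod8$, respectively. Translating by $(2,3)$, we find that the canonical module is isomorphic to the ideal with exponents
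\[
K=\Gamma\cap\{n\geq4\}.
\]
Both $(0,8)$ and $(1,4)$ are minimal generators of $K$, so $X(S)$ is not Gorenstein.

The automorphism $U(b,n)=(b,n-4b)$ of $\Z^2$ preserves $\Gamma$. Hence
\[
U(S)=\Gamma\cap\{n\geq-4b\},\qquad\text{while}\qquad K-v=\Gamma\cap\{n\geq-4\}.
\]
We have $K-v\subseteq U(S)$, because $n$ is a multiple of $8$ when $b=0$. On the other hand, $U$ sends the six generators of $S$ to
\[
(0,8),\quad(1,-4),\quad(1,-3),\quad(1,0),\quad(1,1),\quad(2,-1),
\]
and these all lie in $K-v$. Thus $\langle K-v\rangle=U(S)$, and the chart \eqref{eq:chart} is isomorphic to $X(S)$. This proves $(iii)$.

\subsection*{Termination for normal surfaces}

Let $x$ be a closed point of a normal surface, let $R$ be its local ring, and let $Y\to\Spec R$ be a resolution. We regard all canonical sheaves as sheaves of rational $2$-forms. In particular, $\omega_R$ consists of the forms that are regular on the punctured spectrum. The geometric genus $p_g(x)=\dim_\K H^1(Y,\OO_Y)$ and the $R$-module
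\[
Q(x)=\omega_R/H^0(Y,\omega_Y)
\]
do not depend on $Y$. We use two results that hold in every characteristic.

\begin{enumerate}
\item[(a)] We have $H^1(Y,\omega_Y)=0$, and by duality $\dim_\K Q(x)=p_g(x)$ \cite[Section 2]{Lip78}.
\item[(b)] Let $G$ be a scheme proper over $\Spec R$, with fibers of dimension at most one and with $H^1(G,\OO_G)=0$. A line bundle on $G$ is globally generated if it has nonnegative degree on every integral curve of the closed fiber \cite[Theorem 12.1]{Lip69}.
\end{enumerate}

Let $X'\to\Spec R$ be the normalized canonical blowup. The sheaf $\mathcal L=\omega_R\OO_{X'}$ is invertible and relatively ample.

\begin{lemma}\label{lem:drop}
For every closed point $x'\in X'$ we have $p_g(x')\leq p_g(x)$. If equality holds, then $Q(x')$ is a cyclic module.
\end{lemma}

\begin{proof}
Let $\rho\colon Y\to X'$ be a resolution. The sheaf $\omega_{X'}/\rho_*\omega_Y$ has finite support, and its stalk at a closed point $z$ is $Q(z)$. By the Leray spectral sequence and (a), $H^1(X',\rho_*\omega_Y)=0$. Hence
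\[
\bigoplus_{z}Q(z)\cong H^0(X',\omega_{X'})/H^0(Y,\omega_Y)\subseteq Q(x).
\]
This gives the inequality. If equality holds, then $H^0(X',\omega_{X'})=\omega_R$, and this module surjects onto $Q(x')$. So $Q(x')$ is a quotient of $\omega_R\OO_{X',x'}=\mathcal L_{x'}$, which is cyclic.
\end{proof}

\begin{lemma}\label{lem:cyclic}
If $Q(x)$ is cyclic, possibly zero, then $X'$ is Gorenstein.
\end{lemma}

\begin{proof}
Let $Y$ be the minimal resolution of $\Spec R$. Choose a nonzero $s\in\omega_R$ whose class generates $Q(x)$. Write the divisor of $s$ on $Y$ as $G-Z$, where $G$ and $Z$ are effective and have no common component. Then $Z$ is exceptional, and $s$ identifies $\omega_Y(Z)$ with $\OO_Y(G)$. Since $\omega_R=Rs+H^0(Y,\omega_Y)$, we have
\begin{equation}\label{eq:omegaZ}
\omega_R=H^0(Y,\omega_Y(Z)).
\end{equation}

We first show that $G$ and $Z$ are disjoint. The sequence $0\to\omega_Y\to\omega_Y(Z)\to\omega_Z\to0$ and (a) give $H^0(Z,\omega_Z)=Q(x)$. By duality on $Z$, we get $h^1(\OO_Z)=p_g(x)$. Multiplication by $s$ is an injection $\OO_Z\to\omega_Z$ whose cokernel has finite length and support $G\cap Z$. It is surjective on global sections, because $s$ generates $Q(x)$. Hence $h^0(\OO_Z)=p_g(x)$, and so
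\[
\chi(\omega_Z)=-\chi(\OO_Z)=0 .
\]
The cokernel therefore has length zero, which means that $G\cap Z=\emptyset$.

Next we show that $\OO_Y(G)$ is globally generated. Since $H^2$ vanishes on coherent sheaves on $Y$, the restriction
\[
H^1(Y,\OO_Y)\longrightarrow H^1(\OO_{Z+G})=H^1(\OO_Z)\oplus H^1(\OO_G)
\]
is surjective. Comparing dimensions, we find that $H^1(\OO_G)=0$ and that $H^1(Y,\OO_Y)\to H^1(\OO_Z)$ is an isomorphism. As $G\cap Z=\emptyset$, this isomorphism factors through $H^1(Y,\OO_Y(G))$. So $H^1(Y,\OO_Y)\to H^1(Y,\OO_Y(G))$ is injective, and every section of $\OO_G(G)$ lifts to a section of $\OO_Y(G)$.

Let $F$ be an exceptional curve. If $F\subseteq Z$, then $G\cdot F=0$. Otherwise $G\cdot F=\deg(\omega_Y|_F)+Z\cdot F\geq0$, because $Y$ is minimal. By (b), $\OO_G(G)$ is globally generated. Thus $\OO_Y(G)$ is generated by global sections along $G$. Away from $G$ it is generated by the section $1$.

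By \eqref{eq:omegaZ}, the sheaf $\omega_R\OO_Y=\omega_Y(Z)$ is invertible. So the resolution factors through a morphism $\rho\colon Y\to X'$ with $\rho^*\mathcal L=\omega_Y(Z)$. This bundle has degree zero on each component of $Z$, so $\rho$ contracts $Z$. Hence $\mathcal L$ and $\omega_{X'}$ agree outside finitely many closed points. Both are reflexive on the normal surface $X'$, so they are equal. As normal surfaces are Cohen--Macaulay, $X'$ is Gorenstein.
\end{proof}

Now let $X_0$ be a normal surface and let $X_i$ be its $i$-th normalized canonical blowup. Suppose that $r\geq1$ and that $X_r$ has a non-Gorenstein point $x_r$. Its images $x_i\in X_i$ are non-Gorenstein, since each blowup is an isomorphism over the Gorenstein locus. By Lemma~\ref{lem:cyclic}, $Q(x_i)$ is not cyclic for $i\leq r-1$. In particular, $p_g(x_{r-1})\geq2$. Lemma~\ref{lem:drop} then gives
\[
p_g(x_0)>p_g(x_1)>\dots>p_g(x_{r-1})\geq2 ,
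\]
so $p_g(x_0)\geq r+1$. This proves $(iv)$ and completes the proof of the theorem. \qed

\section{Remarks on the toric example}

The charts of a boundary blowup have a description in terms of integer programming. Let $C$ and $K=\operatorname{int}(C)\cap M$ be as in Section~\ref{sec:charts}, and let $v\in K$ be primitive. We view the elements of $M$ as linear forms on the dual cone $C^\vee$, and we put $P=C^\vee\cap\{v=1\}$. The \emph{Chv\'atal--Gomory closure} of this rational polytope is
\[
P'=\bigl\{p\in P\mid m(p)\geq\lceil \min\nolimits_P m\rceil\text{ for all }m\in M\bigr\}.
\]
Subtracting a multiple of $v$ from $m$, we can make the right-hand side of each inequality zero. Moreover, $\lceil\min_P m\rceil\geq0$ if and only if $m+v\in K$. Hence the cone over $P'$ is dual to the cone generated by $K-v$. In other words, passing to the normalization of the chart \eqref{eq:chart} replaces $P$ by $P'$.

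After finitely many closures, a rational polytope becomes the convex hull of its lattice points \cite{Chv73,Sch80}. The cone over a lattice polytope at height one defines a Gorenstein toric variety. So in an infinite chain of non-Gorenstein normalized charts, the exponent $v$ cannot be eventually constant. In our example, $v$ is used twice and is then replaced by $U(v)=v-t$. The two closures appear in Lemma~\ref{lem:sandwich} as the rounding to multiples of $3$. For normalized blowups, question (A) thus becomes a question about the closures of rational polygons and of rational three-dimensional polytopes, in which the slicing form may change after each step.

\end{document}
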